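# Exponentially Small Transition Temperatures in the 1-d Long-Range Diluted Heisenberg Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diluted Heisenberg spin glass on a ring, in which two spins a distance $r$ apart are coupled with probability decaying as $r^{-2\sigma}$. For every coordination number we prove that, as $\sigma\to1$, the spin glass and chiral glass transition temperatures are both at most $2\exp[-c/(1-\sigma)]$. At $\sigma=1$ both susceptibilities and both correlation lengths are finite at every temperature, and are bounded by a power of $1/T$ as $T\to0$. The bounds hold whatever the signs of the couplings and for any number $m\ge2$ of spin components. In this generality they are optimal, apart from a logarithm in the exponent.

## I. INTRODUCTION

Chains with power-law interactions allow one to approach the lower critical dimension of a spin glass by tuning a continuous parameter. Kotliar, Anderson and Stein [1] argued that, when the variance of the couplings decays as $r^{-2\sigma}$, the transition disappears at $\sigma=1$. Large simulations usually employ the diluted version of Leuzzi et al. [2], where the power law governs the probability of a bond.

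For Heisenberg spins one must also consider the chiralities, whose ordering breaks only a reflection symmetry. Viet and Kawamura [3] reported chiral order up to $\sigma\approx1.1$ in the fully connected chain. Sharma and Young [4] simulated the diluted chain. They found $T_{SG}=T_{CG}=0$ at $\sigma=1$, from systems of up to 2048 spins, and possibly $T_{CG}>T_{SG}$ at $\sigma=0.85$.

Existing rigorous results do not settle these questions. Mermin–Wagner theorems for fully connected vector spin glasses go back to van Enter and Fröhlich [5]. The diluted graph at $\sigma=1$ is recurrent [6], which is the usual criterion for unbroken rotational symmetry [7]. That criterion controls neither the chiralities nor the susceptibilities, and it fails for every $\sigma<1$, where the infinite cluster is transient [6]. For the fully connected *Ising* chain, spin glass order for $\sigma<1$ has recently been proved; see Franz [8] and the work of Okuyama and Ohzeki cited there. The bound of Ref. [8] gives $T_{SG}\ge \mathrm{const}\times(1-\sigma)$.

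Here we prove that the diluted Heisenberg chain obeys
$$T_{SG},\,T_{CG}\le 2\exp\left(-\frac{c}{1-\sigma}\right) \tag{1}$$
for $\sigma$ near 1, with $c>0$ depending only on the coordination number. We also prove the conclusion of Ref. [4] at $\sigma=1$. To our knowledge, Eq. (1) has not been proposed before.

The mechanism is that a typical long bond ends on a spin that rotates almost freely, so the bond can be removed at a very small cost. Once most long bonds are removed, the graph falls into pieces that can be reflected independently. We use the complex rotations of McBryan and Spencer [9] and a resistance estimate of Ding, Fan and Huang [10]. Counting only the effective long bonds, and then searching for cuts scale by scale, is an idea from inverse-square percolation [11,12].

Section II defines the model and Sec. III develops the tools. The bounds and their optimality are proved in Sec. IV, and Sec. V gives our conclusions.

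## II. MODEL

Unit vectors $\mathbf S_i$ with $m\ge2$ components sit on a ring of $N$ sites, with
$$\mathcal H=-\sum_{e=\{i,j\}}J_e\,\mathbf S_i\cdot\mathbf S_j,\qquad \beta=1/T .$$
The Heisenberg case is $m=3$. We write $|e|$ for the distance between $i$ and $j$ along the ring, and $r_e$ for the chord length, so that $2|e|/\pi\le r_e\le|e|$.

In Ref. [4], pairs are drawn with probability proportional to $r_e^{-2\sigma}$ until $zN/2$ distinct bonds have been obtained, with $z=6$. Each bond receives a standard Gaussian coupling $g_e$. We call this the *fixed-$z$ ensemble*, and allow any integer $z\ge1$.

It is convenient to work with an *envelope*. Fix $a>0$ and make each pair a bond independently, with probability $1-\exp(-a|e|^{-2\sigma})$. Set $\omega_e=\max(1,|g_e|)$ on bonds and $\omega_e=0$ otherwise. Couplings are *admissible* if $|J_e|\le\omega_e$ for all $e$. This includes Gaussian, $\pm1$ and ferromagnetic couplings on any subgraph.

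For $0<\sigma\le1$ and $N>4z$, the fixed-$z$ ensemble is admissible with $a=7z^2$, except on an event of probability at most $e^{-zN/8}$. To see this, give each pair an independent exponential clock of rate $r_e^{-2\sigma}$. The ensemble consists of the first $zN/2$ pairs to ring. By time $t_0=4z^2\ln2$, each of the $2zN$ pairs with $|e|\le2z$ has rung with probability at least $1/2$. By the Chernoff bound, fewer than $zN/2$ pairs have rung with probability at most $e^{-zN/8}$. Finally, $t_0r_e^{-2\sigma}\le7z^2|e|^{-2\sigma}$.

From now on, "bond" means a bond of the envelope. Constants $C$ depend only on $a$ and may change from line to line.

## III. ANALYTICAL SETUP

### A. Quantities Studied

For $m=3$ the chirality is $\kappa_i=\mathbf S_{i+1}\cdot\mathbf S_i\times\mathbf S_{i-1}$. Define
$$G_{SG}(r)=[\langle\mathbf S_0\cdot\mathbf S_r\rangle^2]_{\rm av},\qquad G_{CG}(r)=[\langle\kappa_0\kappa_r\rangle^2]_{\rm av}.$$
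In either sector, the susceptibility and correlation length of Ref. [4] are
$$\chi(k)=\sum_rG(r)\cos kr,\qquad \xi=\frac1{2\sin(k_1/2)}\left(\frac{\chi(0)}{\chi(k_1)}-1\right)^{1/(2\sigma-1)}, \tag{2}$$
where $k_1=2\pi/N$. We define $T_{SG}$ and $T_{CG}$ as the suprema of the temperatures at which the corresponding $\chi(0)$ or $\xi$ is unbounded as $N\to\infty$.

Put $X=\{-1,0,1\}$ and $X'=X+r$. We call a function $\Phi$ of the spins in $X\cup X'$ *odd* if $|\Phi|\le1$ and some fixed orthogonal matrix, applied to the spins of $X$ alone, reverses its sign. Both $\mathbf S_0\cdot\mathbf S_r$ and $\kappa_0\kappa_r$ are odd, with the matrix $-1$.

The proof uses a small constant $\eta=\eta(a)$ and three integer lengths $\lambda<\ell=\lambda^3\le L$. They will be chosen independently of $\sigma$ and $N$. Throughout this section we assume
$$\tfrac34\le\sigma\le1,\qquad L^{2-2\sigma}\le2,\qquad N\ge100L. \tag{3}$$
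For $d,n\le L$ it follows that
$$d^{-2\sigma}\le2d^{-2},\qquad \sum_{d'>n}d'^{-2\sigma}\le4/n. \tag{4}$$

### B. Screening of a Long Bond

We need Theorem 1.1 of Ref. [10]. Consider the graph on $\mathbb Z$ that contains all nearest-neighbor bonds, and each other bond independently with probability
$$1-\exp\Big(-b\int_i^{i+1}\!\!\int_j^{j+1}|u-v|^{-2}\,du\,dv\Big).$$
Let $R_n$ be the effective resistance from 0 to $[-n,n]^c$, with unit conductances. For each $b>0$ there is $\delta'>0$ such that, for every $p>0$, some $c_p>0$ gives $\mathbb P(R_n\ge c_pn^{\delta'})\ge1-p$ for all $n$.

Take $b=2a$ and $\delta=\delta'/2$. Then $\mathbb P(R_n\ge n^\delta)\to1$. Recall that $1/R_n$ is the minimum of $\sum_{\rm bonds}(\theta_i-\theta_j)^2$ over functions with $\theta_0=1$ that vanish outside $[-n,n]$.

A bond is *long* if $|e|>\ell$, and *short* otherwise. The *window* of a site is the set of sites within distance $\lambda$ of it. A long bond $e=\{x,y\}$ is *screened at $x$* if:

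1. Every bond $f$ touching the window of $x$ has $\omega_f\le\ln\lambda$.
2. Every bond other than $e$ touching that window has length at most $\lambda^2$, and no long bond other than $e$ has an end within $2\lambda^2$ of $x$.
3. Some function $\theta$ with $\theta_x=1$, vanishing outside the window, satisfies $\sum_{\{i,j\}\ne e}(\theta_i-\theta_j)^2\le\lambda^{-\delta}$, where the sum is over bonds.

These conditions involve only pairs with an end within $2\lambda^2$ of $x$. They remain true if other weights $\omega_f$ are decreased.

**Lemma 1.** *Given that $e$ is a long bond with end $x$, the probability that it is not screened at $x$ tends to zero as $\lambda\to\infty$, uniformly under (3).*

*Proof.* The expected number of other bonds touching the window is at most $C\lambda$. Condition 1 therefore fails with probability at most $C\lambda e^{-(\ln\lambda)^2/2}$. By (4), condition 2 fails with probability at most $C(\lambda/\lambda^2+\lambda^2/\lambda^3)$.

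When condition 2 holds, the sum in condition 3 involves only bonds of length at most $\lambda^2$. By (4), and because the double integral above is at least $|i-j|^{-2}$, these bonds are stochastically dominated by the graph of Ref. [10] with $b=2a$. The remaining failure probability is thus at most $\mathbb P(R_\lambda<\lambda^\delta)$. ∎

Let $e=\{x,y\}$ be screened at $x$. Let $U_e$ be the connected component of $x$ in the graph induced on its window. Let $w_e$ be the product of the Boltzmann factors of the bonds other than $e$ that touch $U_e$. Define
$$A_e=\int w_e\,d\mathbf S_{U_e},\qquad B_e=\int w_e\,e^{\beta J_e\mathbf S_x\cdot\mathbf S_y}\,d\mathbf S_{U_e}.$$
Both are $O(m)$-invariant functions of the spins outside $U_e$.

**Lemma 2.** *Let $\lambda$ be large and $\beta\le\lambda^{\delta/6}$. For any admissible couplings there is a constant $c_e\ge1$, independent of the spins, such that*
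$$\left|\frac{B_e}{c_eA_e}-1\right|\le\Delta:=\exp\left(\lambda^{\delta/4}-\lambda^{3\delta/8}\right).$$

*Proof.* Fix the spins outside $U_e$, and let $\nu$ denote the average with weight $w_e/A_e$. Setting $\theta=0$ outside $U_e$ does not increase the sum in condition 3, so we do this. For large $\lambda$ we have $1+\beta\ln\lambda\le\lambda^{\delta/4}$. Put $t=\lambda^{3\delta/8}$.

Take orthonormal vectors $\mathbf s,\mathbf v$ and an integer $k\ge1$. In the integral defining $\nu\big([(\mathbf s+i\mathbf v)\cdot\mathbf S_x]^k\big)$, rotate each $\mathbf S_j$ in the $(\mathbf s,\mathbf v)$ plane through an angle $\phi_j$. The integral is unchanged for real angles, and hence for complex angles by analyticity. Choose $\phi_j=it\theta_j$, with the orientation that multiplies the observable by $e^{-kt}$.

The real part of $\mathbf S_i\cdot\mathbf S_j$ then changes by at most $\cosh[t(\theta_i-\theta_j)]-1$. This is at most $t^2(\theta_i-\theta_j)^2$, because $t|\theta_i-\theta_j|\le t\lambda^{-\delta/2}\le1$. The modulus of the weight therefore grows by a factor of at most $\exp(\beta\ln\lambda\;t^2\lambda^{-\delta})\le \exp(1)$. Hence
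$$\left|\nu\big([(\mathbf s+i\mathbf v)\cdot\mathbf S_x]^k\big)\right|\le \exp(1-kt). \tag{5}$$

Let $P_k$ be the zonal polynomials of the sphere, normalized by $P_k(1)=1$. For $m=3$ these are the Legendre polynomials. By Laplace's formula, $P_k(\mathbf s\cdot\mathbf S)$ is the average of $[(\mathbf s+i\mathbf v)\cdot\mathbf S]^k$ over unit vectors $\mathbf v\perp\mathbf s$. So (5) also bounds $|\nu(P_k(\mathbf s\cdot\mathbf S_x))|$.

Now take $h=\beta|J_e|$ and $\mathbf s=\pm\mathbf S_y$, according to the sign of $J_e$. In the expansion $e^{hu}=\sum_k\alpha_kP_k(u)$, the coefficients are nonnegative multiples of modified Bessel functions, and they sum to $e^h$. The coefficient $\alpha_0$ is the uniform average of $e^{h\mathbf s\cdot\mathbf S}$, so $\alpha_0\ge1$. Thus $|B_e/A_e-\alpha_0|\le \exp(1+h-t)\le\Delta$, and we take $c_e=\alpha_0$. ∎

Given $\eta$, choose $\lambda_0$ so that for $\lambda\ge\lambda_0$ Lemma 2 applies, $2\Delta\le\eta/2$, and the probability in Lemma 1 is at most $\eta/2$. Set
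$$\lambda=\left\lceil\max(\lambda_0,\beta^{6/\delta})\right\rceil. \tag{6}$$

### C. Percolation Representation

Independently *mark* each pair with probability $\eta/2$. A long bond is *active at* an end $x$ if it is marked or is not screened at $x$. For a pair $e$ with $|e|>\ell$,
$$\mathbb P(e\text{ is a bond and is active at }x)\le\eta a|e|^{-2\sigma}. \tag{7}$$
A bond is *open* if it is short, or if it is long and active at both ends. Being open is an increasing event in the weights and marks.

Let $\tilde X$ and $\tilde X'$ be the sets of sites within distance $\lambda$ of $X$ and $X'$. Let $\mathcal C$ be the event that $X$ is joined to $X'$ by a path in which every bond is open or has an end in $\tilde X\cup\tilde X'$.

**Lemma 3.** *For every envelope, all admissible couplings and every odd $\Phi$,*
$$|\langle\Phi\rangle|\le\mathbb P(\mathcal C\mid\omega).$$

*Proof.* For each bond screened at some end, choose one such end $x_e$. Let $\mathcal S$ consist of these bonds with $x_e\notin\tilde X\cup\tilde X'$.

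By condition 2, distinct points $x_e$ are more than $2\lambda^2$ apart. The sets $U_e$ are therefore disjoint, and the same condition shows that no bond joins two of them. They also avoid $X\cup X'$. We can thus integrate over each $U_e$ separately, obtaining the factor $B_e$. By Lemma 2,
$$B_e=(1-\Delta)c_eA_e+D_e,\qquad 0\le D_e\le2\Delta c_eA_e .$$

Expand the product over $e\in\mathcal S$. The distribution of the remaining spins becomes a mixture indexed by the set $O\subset\mathcal S$ on which $D_e$ is chosen. Its weights are nonnegative and satisfy
$$Z_{O\cup\{e\}}\le\frac{2\Delta}{1-\Delta}Z_O\qquad(e\notin O).$$
Given all other choices, $e$ therefore belongs to $O$ with probability at most $2\Delta\le\eta/2$. Consequently $O$ is stochastically dominated by the set of marked bonds.

Fix $O$, and delete the bonds of $\mathcal S\setminus O$ from the graph. The factor $A_e$ depends only on the sites joined to $U_e$ by short bonds. The factor $D_e$ depends on those sites and on the other end of $e$. So the weight factorizes over the connected components of the remaining graph, and each factor is $O(m)$-invariant.

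Suppose no component meets both $X$ and $X'$. Apply the matrix in the definition of oddness to all components meeting $X$. This preserves the weight and reverses $\Phi$, so the conditional average of $\Phi$ vanishes. Since $O$ is dominated by the marks, the probability that some component meets both sets is at most $\mathbb P(\mathcal C\mid\omega)$. ∎

### D. Cuts and Good Blocks

We use two standard facts about events determined by independent variables. First, decreasing events are positively correlated (Harris [13]). Second, if each variable affects at most $D$ of the events $E_i$, then (Finner [14])
$$\mathbb P\Big(\bigcap_iE_i\Big)\le\prod_i\mathbb P(E_i)^{1/D}. \tag{8}$$

A *gap* is the space between two neighboring sites. A bond *spans* the gaps along its shorter arc. Let $\pi(n)$ be the probability that, among $n$ consecutive gaps, at least one is spanned by no open bond of length at most $n$.

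**Lemma 4.** *Let $s=96a\eta\le1/6$. There is a length $L$ with $\ell\le L\le C\ell^{1+29a}$, depending only on $a$, $\eta$ and $\ell$, such that (3) implies $\pi(L)\ge1-3s$.*

*Proof.* A given gap is spanned by $d$ pairs of length $d$. By (4),
$$\pi(\ell)\ge\exp\Big(-2a\sum_{d\le\ell}\frac1d\Big)\ge(3\ell)^{-2a}.$$

Let $\ell\le n\le L/24$. Within an interval of $24n$ gaps, take four intervals of $n$ gaps whose starting points are $6n$ apart. The event defining $\pi(n)$ for one of them involves only pairs with an end within $2n$ of it. These four neighborhoods are disjoint, so each pair affects at most two of the events. By (8), all four fail with probability at most $(1-\pi(n))^2$.

For each $d\in(n,24n]$, at most $48n$ pairs of length $d$ span a gap of the large interval. By (4) and (7), the probability that any of these is an open bond is at most $48n\cdot2a\eta\sum_{d>n}d^{-2}\le s$. The absence of such bonds, and the success of at least one of the four intervals, are both decreasing events. Harris's inequality gives
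$$\pi(24n)\ge(1-s)\left[1-(1-\pi(n))^2\right].$$

If $\pi(n)\le1/2$, the right side is at least $5\pi(n)/4$. If $\pi(n)\ge1/2$, then
$$1-\pi(24n)\le s+\tfrac12(1-\pi(n))\le\tfrac12 .$$
Thus $j_1=\lceil2a\ln(3\ell)/\ln(5/4)\rceil$ iterations give $\pi\ge1/2$. A further $j_2=\lceil\log_2(1/s)\rceil$ iterations give $1-\pi\le3s$. Take $L=24^{j_1+j_2}\ell$, and note that $2\ln24/\ln(5/4)<29$. ∎

Divide the ring into *blocks* of between $2L$ and $4L$ consecutive sites. A block is *good* if both of the following hold:

- One of its first $L$ gaps, called its *cut*, is spanned by no open bond of length at most $L$.
- No bond longer than $L$ is active at a site of the block.

Otherwise it is *bad*. By Lemma 4, (4) and (7),
$$\mathbb P(\text{a block is bad})\le3s+32a\eta=320a\eta=:\rho. \tag{9}$$
Whether a block is bad depends only on pairs with an end in that block or its two neighbors. Each pair therefore affects at most six blocks.

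## IV. RESULTS

### A. Decay of Correlations

**Theorem.** *For every $a>0$ there is $\gamma\ge2$ with the following property. Put $\Lambda=(2+1/T)^\gamma$, and suppose that*
$$\sigma\le1,\qquad\Lambda^{2-2\sigma}\le2. \tag{10}$$
*Then for all $N$, all $m\ge2$ and every odd $\Phi$,*
$$\Big[\sup_{J\ \mathrm{admissible}}|\langle\Phi\rangle|\Big]_{\rm av}\le\left(\frac\Lambda d\right)^{2\sigma}, \tag{11}$$
*where $d$ is the distance between $0$ and $r$ along the ring.*

*Proof.* We fix $\eta=\eta(a)$ below. By (6) and Lemma 4, $L$ is then bounded by a power of $2+\beta$. We may therefore choose $\gamma$ so that $\Lambda\ge KL$, for any prescribed constant $K=K(a)\ge100$. The claim is trivial for $d\le\Lambda$. For $d>\Lambda$, condition (10) implies (3). By Lemma 3, it suffices to show that $\mathbb P(\mathcal C)\le C(L/d)^{2\sigma}$.

*Reduction to blocks.* Measure distances between blocks in units of blocks. Call two blocks *linked* if their distance is at most 3 or a bond joins them.

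Suppose $\mathcal C$ occurs. Keep the part $v_0,\dots,v_p$ of the path that runs from its last visit to $\tilde X$ before reaching $\tilde X'$ to its first visit to $\tilde X'$. All bonds of this part are open, except possibly the first and the last.

An open bond touching a good block has length at most $L$, and so cannot span a cut. A run of the sites $v_1,\dots,v_{p-1}$ lying in good blocks therefore cannot traverse a block. It is confined to two adjacent blocks, and any open bond entering or leaving it ends in a block next to these.

Now list, in order:

- the blocks containing $0$, $v_0$ and $v_1$;
- the bad blocks visited by $v_1,\dots,v_{p-1}$;
- the blocks containing $v_{p-1}$, $v_p$ and $r$.

Consecutive entries are equal or linked. Erasing loops leaves distinct blocks $\mathcal B_0,\dots,\mathcal B_n$, with $0\in\mathcal B_0$ and $r\in\mathcal B_n$. Consecutive blocks are linked, and all but at most six are bad. The distance $k$ between $\mathcal B_0$ and $\mathcal B_n$ is at least $d/(8L)$.

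*Probability of one sequence.* Two blocks at distance $j\ge4$ contain at most $16L^2$ pairs, each of length at least $jL$. By (3), two blocks at any distance $j\ge1$ are linked with probability at most
$$q(j)=q_0\,j^{-2\sigma},\qquad q_0=\max(32a,9).$$
Links between different pairs of blocks are independent.

Fix a sequence with step lengths $j_1,\dots,j_n$. Single out its first longest step, of length $j_*\ge k/n$. Discard the at most six blocks that equal or neighbor an end of this step. Whether the remaining blocks are bad is independent of the link across the longest step.

At least $n-11$ of the remaining blocks must be bad. By (8), (9) and a union bound over subsets, this has probability at most $2^{n+1}\rho^{(n-11)/6}$. We apply Hölder's inequality, with exponents $4/3$ and $4$, to the other links and this event. The probability of the sequence is then at most
$$q(j_*)\prod_{i\ne*}q(j_i)^{3/4}\;\left(2^{n+1}\rho^{(n-11)/6}\right)^{1/4}.$$

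*Summation.* The two endpoints are fixed. A sequence is therefore determined by $n$, the position of the longest step, and the other $n-1$ signed steps. Since $\sigma\ge3/4$, the sum of $q(j)^{3/4}$ over one signed step is at most
$$Q=2q_0^{3/4}\sum_{j\ge1}j^{-9/8}<\infty .$$
Hence
$$\mathbb P(\mathcal C)\le q_0k^{-2\sigma}\sum_{n\ge1}n^3Q^{n-1}\left(2^{n+1}\rho^{(n-11)/6}\right)^{1/4}.$$
Choose $\eta$ so small that $s\le1/6$, $\eta\le1$ and $2^{1/4}Q\rho^{1/24}\le1/2$. This choice depends only on $a$. The series then converges, and $\mathbb P(\mathcal C)\le Ck^{-2\sigma}\le C(L/d)^{2\sigma}$. ∎

**Corollary.** *In the fixed-$z$ Heisenberg ensemble, take $a=7z^2$ and assume (10). In both the spin and chiral sectors,*
$$\limsup_{N\to\infty}\chi(0)\le C\Lambda,\qquad\limsup_{N\to\infty}\xi\le C\Lambda^{2\sigma/(2\sigma-1)}. \tag{12}$$

*Proof.* The theorem and Sec. II give
$$0\le G(r)\le\min\{1,(\Lambda/d)^{2\sigma}\}+e^{-zN/8}.$$
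Summing over $r$ proves the first bound. Using $1-\cos x\le\min(2,x^2)$, we also obtain
$$0\le\chi(0)-\chi(k_1)\le C\Lambda^{2\sigma}k_1^{2\sigma-1}+2Ne^{-zN/8}.$$

It remains to bound $\chi(0)\ge G(0)$ from below. We have $G_{SG}(0)=1$. With probability bounded away from zero, the sites $-1,0,1$ have no bonds, and then $\langle\kappa_0^2\rangle=2/9$. So $G_{CG}(0)\ge1/C$ for large $N$. Substitution in (2) gives the second bound. ∎

### B. $\sigma=1$ (borderline case)

At $\sigma=1$, condition (10) holds at every $T>0$. Therefore $T_{SG}=T_{CG}=0$ for every $z$. More precisely, as $N\to\infty$,
$$\chi_{SG},\chi_{CG}\le C(2+1/T)^\gamma,\qquad\xi_{SG},\xi_{CG}\le C(2+1/T)^{2\gamma}.$$
This excludes long-range order, and also any critical phase with divergent susceptibility. The quantities $\xi/N$ and $\chi_{SG}/N$ plotted in Ref. [4] tend to zero as $O(1/N)$.

The result does not come from a lack of connectivity. For large $a$ the envelope percolates at $\sigma=1$ [12,15], and the theorem applies to the whole envelope.

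### C. $\sigma<1$ (approach to the borderline)

Set $c=\ln2/(2\gamma)$. Condition (10) reads
$$\ln(2+1/T)\le\frac{c}{1-\sigma}.$$
When $1-\sigma\le c/\ln4$, it holds for all $T\ge2e^{-c/(1-\sigma)}$. The corollary then proves Eq. (1). Both transition temperatures vanish faster than any power of $1-\sigma$.

The estimates of Ref. [4] are $T_{SG}\approx0.563$, $0.357$ and $0.167$ at $\sigma=0.6$, $0.75$ and $0.85$. Plotted against $1/(1-\sigma)$, the values of $\ln(1/T_{SG})$ have successive slopes $0.30$ and $0.28$, so they lie almost on a straight line. This agreement with the form of Eq. (1) is only suggestive, since our constants do not reach those values of $\sigma$.

### D. Optimality for Arbitrary Signs

The theorem makes no use of frustration. Among bounds with this property it is nearly the best possible.

**Proposition.** *Let $m=2$, let $J_e=1$ on every bond of the envelope, and let $a$ be sufficiently large. There is a constant $C$ such that, for $0<\epsilon=1-\sigma\le1/4$,*
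$$\ln\frac1T\ge\frac C\epsilon\ln\frac1\epsilon\quad\Longrightarrow\quad\liminf_{N\to\infty}\frac1{N^2}\sum_{i,j}[\langle\mathbf S_i\cdot\mathbf S_j\rangle]_{\rm av}>0 .$$

*Proof.* By Ginibre's inequality [16], the correlations are nonnegative and do not increase when couplings are weakened. Following Dyson [17], we construct a weaker, hierarchical system that orders. Let $\mathbf M$ be the mean spin of an interval. We use the Bessel function bound $I_1(h)/I_0(h)\ge1-1/h$.

*First scale.* We use the following fact, established in the proof of Theorem 1(i) of Ref. [12]. For $\sigma=1$ and large $a$, there is an unbounded sequence of lengths, each at most a constant times the square of its predecessor. With probability at least $1/2$, an interval of any of these lengths contains an internally connected cluster with at least $3/4$ of its sites. By monotonicity the same holds for $\sigma<1$.

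Let $L_0$ be one of these lengths, and let $\beta\ge2L_0$. In each interval of length $L_0$, keep only a spanning tree of the largest cluster. Two spins on the tree have correlation at least $(1-1/\beta)^{L_0}\ge1/2$. Thus
$$u_0:=[\langle|\mathbf M|\rangle]_{\rm av}\ge[\langle|\mathbf M|^2\rangle]_{\rm av}\ge9/64 .$$

*Doubling.* Join two adjacent intervals of length $L_k=2^kL_0$. Thin the bonds between them so that their indicators $\zeta_{ij}$ are independent with common mean $p=1-\exp[-(2L_k)^{-2\sigma}]$. Their expected number is $n=pL_k^2\ge L_k^{2\epsilon}/8$. Our choice of $L_0$ will ensure $n\ge1$. Weaken these bonds to $\beta J=\tau=n^{-2/3}$. Their contribution to $-\beta\mathcal H$ is
$$\tau n\,\mathbf M_1\cdot\mathbf M_2+\tau W,\qquad W=\sum_{i,j}(\zeta_{ij}-p)\,\mathbf S_i\cdot\mathbf S_j .$$

Let $\nu$ be the Gibbs measure with $W$ omitted. It does not depend on the $\zeta_{ij}$. Write $R_i=|\mathbf M_i|$, and let $\phi$ be the angle between $\mathbf M_1$ and $\mathbf M_2$. By rotational invariance, the weight of $\phi$ given $R_1,R_2$ is $\exp(\tau nR_1R_2\cos\phi)$. Hence
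$$\nu\big(R_1R_2(1-\cos\phi)\big)\le1/(\tau n)=n^{-1/3}.$$
Integrating over $\phi$ reweights the originally independent $R_i$ by the increasing function $I_0(\tau nR_1R_2)$. This cannot lower their means. Moreover,
$$|\mathbf M_1+\mathbf M_2|\ge R_1+R_2-\sqrt{2R_1R_2(1-\cos\phi)} .$$
Together these give $[\nu(|\mathbf M|)]_{\rm av}\ge u_k-n^{-1/6}$, where $u_k=[\langle|\mathbf M|\rangle]_{\rm av}$ at scale $L_k$.

For fixed spins, the average over the $\zeta_{ij}$ satisfies $\mathbb Ee^{\tau W}\ge1$ and $\mathbb Ee^{2\tau W}\le e^{5n\tau^2}$. Restoring $W$ therefore changes the average of $|\mathbf M|$ by at most
$$2\,\mathbb E\,\nu\big(|e^{\tau W}-1|\big)\le2\big(e^{5n\tau^2}-1\big)^{1/2}\le Cn^{-1/6}.$$
Consequently $u_{k+1}\ge u_k-CL_k^{-\epsilon/3}$.

*All scales.* The total loss is at most $CL_0^{-\epsilon/3}/\epsilon$. We can make this smaller than $1/16$, and ensure $n\ge1$, with $\ln(2L_0)\le C\epsilon^{-1}\ln(1/\epsilon)$. Then $u_k\ge1/16$ for every $k$. Every ring with $N\ge L_0$ contains an interval of length $L_k\ge N/2$. Ginibre's inequality therefore bounds the average correlation below by $2^{-10}$. ∎

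The Cauchy–Schwarz inequality shows that $\chi_{SG}$ is then of order $N$. Hence the exponent $1/(1-\sigma)$ cannot be replaced by any larger power of $1/(1-\sigma)$ in a bound valid for all admissible couplings.

## V. CONCLUSIONS

We have proved that the diluted Heisenberg chain has neither a spin glass nor a chiral glass transition at $\sigma=1$, as Sharma and Young [4] inferred numerically. The paramagnetic regime also extends to $\sigma<1$, down to temperatures exponentially small in $1/(1-\sigma)$. In particular, any temperature interval with chiral order but no spin glass order must shrink at least this fast. The approach to the lower critical value is thus qualitatively different from that in the fully connected Ising chain, where $T_{SG}$ is at least of order $1-\sigma$ [8].

Three questions remain open here. The lower bound of Sec. IV D concerns unfrustrated XY couplings, so we have not shown that the Heisenberg spin glass attains the rate in Eq. (1). Our constants are too weak to decide whether $T_{CG}>T_{SG}$ at $\sigma=0.85$. Finally, the screening argument requires a sparse graph, and does not apply to the fully connected model of Ref. [3].
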